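\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathcal F}\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}\newcommand{\Ra}{\mathcal R}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\dG}{\mathrm d\Gamma}\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}[1]{\langle#1\rangle}\newcommand{\nn}[1]{\lVert#1\rVert}
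\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{A linear light cone for interacting continuum fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that signals travel at finite speed in interacting Fermi gases of positive density, in any dimension and without ultraviolet regularization. Suppose the gas starts in a thermal state of free fermions and evolves with a short-range interaction, or with the exact Coulomb interaction in three dimensions. Then a local operation changes the state outside a ball of radius $R$ by at most $C(\ev t/R)^{1/2}$, uniformly in the volume. For smooth repulsive interactions of finite range, we also obtain a linear light cone for the linear response of the interacting Gibbs state. It holds at every positive temperature and every chemical potential, both in equilibrium and after a quench. The proofs compare the entropy stored in a region with the entropy that can cross its boundary.
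\end{abstract}

\maketitle

\section{Introduction}

Lieb and Robinson \cite{LR} showed that a disturbance of a quantum spin system stays, up to a small error, inside a cone $|x|\le v|t|$. Such Lieb--Robinson bounds (LRBs) underlie much of the rigorous theory of lattice systems; see \cite{CLY}. For unbounded interactions the bounds must depend on the state, and the linear shape of the cone becomes delicate. For lattice bosons it is known for special states \cite{YL,FLS}, while in general information can accelerate \cite{KVS}.

In \emph{continuous space}, the basic model is
\begin{equation}\label{eq:H}
H=\sum_j\bigl(-\Delta_j+V(x_j)\bigr)+\sum_{i<j}W(x_i-x_j)
\end{equation}
at positive density. Here neither the velocities nor the local particle numbers are bounded. Gebert, Nachtergaele, Reschke and Sims \cite{GNRS} obtained an LRB after smearing the interaction. Our starting point is the work of Hinrichs, Lemm and Siebert \cite{HLS}, who extended this to much more general potentials and proved an almost linear cone for one particle. The many-body cones in these papers are not linear, and the constants diverge as the smearing is removed. Indeed, without smearing the dynamics does not preserve the CAR algebra \cite{Sie}. Very recently, Lemm, Lu and Singh \cite{LLS} treated \eqref{eq:H} itself for $d=1$, $V=0$ and smooth $W\ge0$ of finite range. For smooth local observables at distance $R$ and states with bounded local moments, they show
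\begin{equation}\label{eq:LLS}
\nn{[\tau_t(A),B]\rho^{1/2}}_2\le C_k\,e^{c_k|t|}R^{-k}.
\end{equation}
This cone opens exponentially in time. We know of no published result that gives a finite velocity for \eqref{eq:H} with a generic interaction, or a volume-independent cone for the Coulomb gas.

In this paper we prove bounds of the form
\begin{equation}\label{eq:intro}
|\omega([A,\tau_t(B)])|\le \nn B\,\varepsilon\bigl(R/\ev t\bigr),\qquad \varepsilon(v)\to0\quad(v\to\infty),
\end{equation}
for all times and uniformly in the volume. Here $A$ sits at the origin and $B$ is \emph{any} bounded operator on the complement of the ball of radius $R$. In Theorem \ref{thm:free}, $\omega$ is a thermal state of the ideal gas, so the interacting evolution is out of equilibrium. The potential $W$ may be the \emph{Coulomb potential}, with its singularity and its tail. In Theorem \ref{thm:gibbs}, $\omega$ is an \emph{interacting Gibbs state}, and no assumption is made on its correlations. Neither theorem has a small parameter. We stress that \eqref{eq:intro} bounds an expectation value, which is weaker than the norm in \eqref{eq:LLS}. It is the quantity that an observer at distance $R$ measures.

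Our \emph{method} does not expand nested commutators. A thermal state carries fluctuating information at every point. If one point could signal over distance $R$ in time $t$, then by translation invariance all points would do so simultaneously, and of the order of $R^d$ bits would leave a box of side $R$. We show that energy conservation allows only $O(\ev tR^{d-1})$ bits to cross the boundary. Hence $R\lesssim\ev t$.

The counting step is the one behind Nayak's bound on random access codes \cite{Nay}; related bottleneck arguments limit quantum routing \cite{BCGS}. Entropy flow bounds are known for spin systems \cite{CLV,BHV,VMV}, including interactions that decay faster than $|x|^{-d-1}$ \cite{GFBG}. We need such a bound for the Laplacian and the Coulomb potential, using only the first moment of the energy. As in \cite{KL}, translation invariance makes this moment local. For interacting Gibbs states we combine an area law for $\rho^{1/2}$, whose lattice analogue appears in \cite{KAA}, with conditioning on a sparse random set \cite{Mon}.

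\subsection*{Organization of the paper}
Section \ref{sec:results} states the results and Section \ref{sec:flow} bounds the entropy flow. The two theorems are proved in Sections \ref{sec:free} and \ref{sec:gibbs}. The appendices contain abstract estimates on entropy rates and tail bounds for Gibbs states.

\subsection*{Notation}
\begin{itemize}
\item $\ev t=(1+|t|^2)^{1/2}$ and $p=-i\nabla$. For an operator $X$, $\ev X$ is its expectation.
\item $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on $L,R,t,B$, or on auxiliary scales and indices.
\item $N(f)=\dG(f)$, $N=N(1)$, $N_Q=N(\one_Q)$ and $K_Q=\dG(p\cdot\one_Qp)$.
\item $\nn\cdot_q$ is the Schatten norm, $S$ the von Neumann entropy and $I$ the mutual information.
\end{itemize}

\section{Model and main results}\label{sec:results}

Let $L\in\mathbb N$, $\T=(\R/L\Z)^d$ and $\fh=L^2(\T)$, and let $\F$ be the fermionic Fock space over $\fh$. We write $|x|$ for the distance of $x\in\T$ from the origin. Decaying functions on $\R^d$ are identified with their periodizations. We consider \eqref{eq:H} on $\F$ and set $\tau_t(B)=e^{itH}Be^{-itH}$.

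\begin{hyp}\label{hyp:V}
$V$ is real, $\Z^d$-periodic, and in $L^q_{\mathrm{loc}}$ for some $q\ge2$ with $q>d/2$.
\end{hyp}

\begin{hyp}\label{hyp:W}
One of the following holds.
\begin{enumerate}
\item[(S)] $W\in C^\infty(\R^d)$ is real and even, and for some $n_W>d+1$ the function $W$ and all its derivatives are $O(\ev x^{-n_W})$. Moreover, $W$ is superstable: $\sum_{i<j}W(x_i-x_j)\ge c\sum_QN_Q^2-CN$ on $\T$, where $Q$ runs over the unit lattice cubes and $c,C>0$ do not depend on $L$.
\item[(C)] $d=3$ and $W=\lambda G$ with $\lambda>0$, where $-\Delta G=4\pi(\delta_0-L^{-3})$ on $\T$ and $\int G=0$.
\end{enumerate}
\end{hyp}

Superstability holds whenever $W\ge0$ and $W(0)>0$. Case (C) is the electron gas in a neutralizing background, and $V$ may be the potential of a lattice of point nuclei. In each particle sector, $H$ is self-adjoint on the Sobolev space $H^2$.

Let $\A_R$ be the von Neumann algebra generated by all $a(g)$ with $g=0$ on $\{|x|<R\}$. Let $\mathcal D$ be the set of functions on $\R^d$ whose Fourier transform is in $C_c^\infty$.

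\begin{thm}[Linear light cone out of equilibrium]\label{thm:free}
Assume Hypotheses \ref{hyp:V} and \ref{hyp:W}. Let $\beta>0$, $\mu\in\R$, and let $\omega$ be the Gibbs state of $\dG(-\Delta-\mu)$ at inverse temperature $\beta$. Let $A_1,A_2$ be polynomials in operators $a^\#(f)$ with $f\in\mathcal D$. Then there is a constant $C$ such that
\begin{equation}\label{eq:free}
\bigl|\omega\bigl(A_1\tau_t(B)A_2\bigr)-\omega(A_1A_2)\,\omega\bigl(\tau_t(B)\bigr)\bigr|\le C\nn B\Bigl(\frac{\ev t}R\Bigr)^{1/2}
\end{equation}
for all $L\in\mathbb N$, $t\in\R$, $R>0$ and $B\in\A_R$.
\end{thm}

\begin{cor}[Finite signal velocity]\label{cor:v}
In the setting of Theorem \ref{thm:free}, let $A_1,A_2$ instead be elements of the CAR algebra over a fixed bounded region. For every $\varepsilon>0$ there is $v<\infty$, independent of $L$ and $t$, such that the left side of \eqref{eq:free} is at most $\varepsilon\nn B$ for all $B\in\A_{v\ev t}$.
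\end{cor}

\begin{proof}
The algebra $\A_{v\ev t}$ is trivial unless $L\ge2v/\sqrt d$, so we may assume that $L$ is large. Since $\mathcal D$ is dense in $L^2(\R^d)$, we can approximate $A_1,A_2$ in norm, uniformly for large $L$, by polynomials as in the theorem.
\end{proof}

\begin{rem}
For a unitary $A_2=A_1^*$, the supremum over $B$ is the norm distance between the exterior states with and without the operation $A_2$. Taking the difference or the sum of the cases $A_1=1$ and $A_2=1$ bounds commutators and anticommutators. For example, $|\omega(\{\tau_t(a(g)),a^*(f)\})|\lesssim\nn g(\ev t/R)^{1/2}$ if $f\in\mathcal D$ and $g=0$ on $\{|x|<R\}$.
\end{rem}

In the second result, the initial state is itself interacting.

\begin{thm}[Linear light cone for Gibbs states]\label{thm:gibbs}
Let $W_0\in C_c^\infty(\R^d)$ be even with $W_0\ge0$ and $W_0(0)>0$. Let $\beta>0$, $\mu\in\R$, and let $\omega$ be the Gibbs state of
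\[H_0=\dG(-\Delta-\mu)+\sum_{i<j}W_0(x_i-x_j)\]
at inverse temperature $\beta$. Let $H$ satisfy Hypotheses \ref{hyp:V} and \ref{hyp:W}\,{\rm(S)}; in particular, $H=H_0$ is allowed. Let $A$ be a polynomial in operators $a^*(f)a(g)$ with $f,g\in C_c^\infty(\R^d)$. Then there is a constant $C$ such that
\[|\omega([A,\tau_t(B)])|\le\frac{C\nn B}{\log(2+R/\ev t)}\]
for all $L\in\mathbb N$, $t\in\R$, $R>0$ and $B\in\A_R$.
\end{thm}

\begin{rem}
The decay outside the cones is slow, and we do not obtain the infinite-volume limit of the dynamics. The proofs need positive temperature. The Gibbs state of the Coulomb Hamiltonian is not covered as an initial state.
\end{rem}

\section{From Energy Conservation to Entropy Flow Bounds}\label{sec:flow}

We call a density matrix on $\F$ \emph{admissible} if it commutes with integer translations and satisfies $\ev N\lesssim L^d$ and $\ev H\lesssim L^d$. In case (C) we also require $\ev{N^2}-\ev N^2\lesssim L^4$.

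In case (C), fix a smooth radial probability density $\psi$ supported in $\{|x|\le\frac12\}$, and let
\[E(x)=\sum_j(\nabla G*\psi)(x-x_j),\qquad \varrho=\ev N/L^3.\]
By scaling, $|G(x)|\lesssim|x|^{-1}$. If $\psi'$ is a radial probability density supported in a ball of radius less than $L/4$, then
\begin{equation}\label{eq:newton}
G=G*\psi'+u-L^{-3}\textstyle\int u,\qquad u=|x|^{-1}-|x|^{-1}*\psi'.
\end{equation}
By Newton's theorem, $u$ is nonnegative and supported in the same ball.

\begin{lem}\label{lem:energy}
In the time evolution of an admissible state, $\ev{K_Q+N_Q^2}\lesssim1$ for all times and all unit cubes $Q$. In case {\rm(C)}, moreover,
\begin{gather}
\Bigl\langle\int_Q|E|^2+\sum_{i\ne j}\one_Q(x_i)\frac{\one(|x_i-x_j|\le1)}{|x_i-x_j|}\Bigr\rangle\lesssim1,\label{eq:coul}\\
\bigl\langle\bigl(N(F)-\varrho\textstyle\int F\bigr)^2\bigr\rangle^{1/2}\lesssim L^{-1}\bigl|\int F\bigr|+\displaystyle\sum_{z\in(\Z/L\Z)^3}\sup_{|x-z|\le3}|\nabla F(x)|\qquad\text{for real }F\in C^1(\T).\label{eq:charge}
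\end{gather}
\end{lem}

\begin{proof}
Admissibility is conserved in time. By periodicity, it suffices to bound the sums over $Q$ by $CL^d$. We have $\dG(-\Delta+V)\ge\frac12K_\T-CN$, which settles case (S). In case (C), \eqref{eq:newton} with $\psi'=\psi*\psi$ gives
\[\sum_{i<j}G(x_i-x_j)\ge\sum_{i<j}u(x_i-x_j)+\frac1{8\pi}\int|E|^2-CN-CN^2/L^3 .\]
This bounds $K_Q$, the field energy and the pair energy of $u$. Gauss' law gives
\[N(\psi*F)=\frac N{L^3}\int F+\frac1{4\pi}\int E\cdot\nabla F .\]
With a bump function $F$ we get $\ev{N_Q^2}\lesssim1$, and then \eqref{eq:coul} follows from $|x|^{-1}\le u+C$. For \eqref{eq:charge}, use the same identity, bound $F-\psi*F$ by the gradient of $F$, and note that $\ev{(N/L^3-\varrho)^2}\lesssim L^{-2}$.
\end{proof}

We separate a box from its exterior by smooth localization in Fock space, cf.\ \cite{Lew,LLS}. Let $10\le\ell\le L/100$. Choose $\theta\colon\T\to[0,\frac\pi2]$ with $\theta=0$ for $|x|_\infty\le\ell$ and $\theta=\frac\pi2$ for $|x|_\infty\ge\ell+1$, and with all derivatives bounded uniformly in $\ell$. We call $\{\ell\le|x|_\infty\le\ell+1\}$ the \emph{layer}. Put $j_a=\cos\theta$, $j_b=\sin\theta$ and $Jf=(j_af,j_bf)$. The isometry
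\[\Gamma(J)\colon\F\to\F(\fh\oplus\fh)\cong\F_a\otimes\F_b\]
assigns each particle to a species $a$ or $b$. Given the positions, the assignments are independent, with probabilities $j_a^2$ and $j_b^2$. If $j_ag=0$, then $\Gamma(J)$ intertwines $a^\#(g)$ with the field $b^\#(g)$ of the second species. A direct computation gives
\begin{equation}\label{eq:D}
J(-\Delta)=\begin{pmatrix}-\Delta+|\nabla\theta|^2&D\\D^*&-\Delta+|\nabla\theta|^2\end{pmatrix}J,\qquad D=-2\nabla\theta\cdot\nabla-\Delta\theta .
\end{equation}

Fix a real $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates $\chi_z$ satisfy $\sum_z\chi_z^2=1$. For $m\in\Z^d$ let $u_{z,m}=2^{-d/2}\chi_ze^{i\pi m\cdot(x-z)}$. Then
\begin{equation}\label{eq:frame}
\sum_m|\ev{u_{z,m},f}|^2=\nn{\chi_zf}^2,\qquad\sum_m\pi^2|m|^2|\ev{u_{z,m},f}|^2=\nn{\nabla(\chi_zf)}^2 .
\end{equation}
For a kernel $w(x,y)$, let $[w]=\sum_{i,j}w(x_i,y_j)$, where $x_i$ and $y_j$ are the positions of the $a$- and $b$-particles. Then $\Gamma(J)H=\hat H\Gamma(J)$ with
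\begin{equation}\label{eq:Hhat}
\hat H=H_a\otimes1+1\otimes H_b+\sum_{z,m}\bigl(a^*(u_{z,m})b(D^*u_{z,m})+\mathrm{h.c.}\bigr)+[W(x-y)],
\end{equation}
where $H_a,H_b$ are copies of $H+N(|\nabla\theta|^2)$. Only $O(\ell^{d-1})$ values of $z$ contribute to the sum.

\begin{prop}\label{prop:flow}
Let $\K$ be finite-dimensional, and let $\rho$ be a density matrix on $\F\otimes\K$ whose marginal on $\F$ is admissible. Let $\rho_t^b$ be the marginal of $\Gamma(J)e^{-itH}\rho e^{itH}\Gamma(J)^*$ on $\F_b\otimes\K$. Then, uniformly in $\K$,
\[|S(\rho_t^b)-S(\rho_0^b)|\lesssim\ev t\,\ell^{d-1}.\]
\end{prop}

\begin{proof}
\step{Step 1: Reduction.}
The projections $\one(N\le n)\one(H\le n)$ have finite rank and commute with $H$ and with integer translations. Compress $\rho$ by them and normalize. For large $n$ the result is admissible with comparable constants. As $n\to\infty$, the states $\rho_t^b$ converge in trace norm with bounded expectation of $\dG(1-\Delta)$, so their entropies converge \cite{Win}. We may therefore assume that $\rho$ is already compressed.

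Purify $\rho$ by a vector $\Phi$ and let $\Phi_t=\Gamma(J)e^{-itH}\Phi$. This vector has bounded particle number, lies in $H^2$, and is $C^1$ in $t$. Both species satisfy $\ev{K_Q+N_Q^2}\lesssim1$. In case (C) we take $\lambda=1$ to simplify the notation.

\step{Step 2: Separation of variables.}
Let $w$ be a smooth real kernel which is supported, in $x$, in a cube of side comparable to $r$. Expand it in the real Fourier basis $\cos+\sin$ of the doubled cube and multiply by a cutoff. This gives
\begin{equation}\label{eq:sep}
[w]=\sum_{m\in\Z^d}N_a(\alpha_m)\otimes N_b(\beta_m),\qquad|\partial^k\alpha_m|\lesssim(\ev m/r)^{|k|},
\end{equation}
with real $\alpha_m$ supported in the doubled cube. By integration by parts, for each fixed $n$ and every continuous seminorm $q$,
\begin{equation}\label{eq:sep2}
q(\beta_m)\lesssim\ev m^{-n}\sup_x\max_{|k|\le n}r^{|k|}q\bigl(\partial_x^kw(x,\cdot)\bigr).
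\end{equation}
In case (S) we apply this with $r=1$ to $w_z=\chi_z(x)^2W(x-y)$.

In case (C), let $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$ and $G_\ell=G*\psi*\psi_\ell$, and use \eqref{eq:newton} with $\psi'=\psi*\psi_\ell$. Then $u$ is supported in $\{|x|\le\ell\}$ and $|\partial^ku|\lesssim|x|^{-1-|k|}$. Decompose $u=\sum_ru_r$ over $r=\ell,\ell/2,\ell/4,\dots$, with $u_r$ supported in $\{r/2\le|x|\le2r\}$ and $|\partial^ku_r|\lesssim r^{-1-|k|}$. The kernel
\[w(x,y)=\chi(x/r-z)^2u_r(x-y),\qquad z\in\Z^3,\]
is supported in $Q_w\times Q_w$ for a cube $Q_w$ of side $6r$. We call it a \emph{piece} of scale $r$ if $Q_w$ meets the layer. Otherwise one species is absent from $Q_w$, and $[w]\Phi_t=0$. We add one more piece of scale $\ell$, namely $\tilde\chi(x/\ell)(G_\ell(x-y)-G_\ell(y))$, where $\tilde\chi\in C_c^\infty((-2,2)^3)$ equals $1$ on $[-\frac32,\frac32]^3$. On $\Phi_t$ we then have
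\begin{equation}\label{eq:G}
[G(x-y)]=\sum_{\text{pieces}}[w]+N_a\otimes B_0,\qquad B_0=N_b\bigl(G_\ell-L^{-3}\textstyle\int u\bigr).
\end{equation}
The series converges by Hardy's inequality, and $\nn{B_0\Phi_t}\lesssim L^3$. A piece is \emph{large} if $r\ge1$. There are $O(\ell^2/r^2)$ pieces of each such scale, so
\begin{equation}\label{eq:count}
\sum_{\text{large pieces}}r^{3/2}\lesssim\ell^2 .
\end{equation}

Let $q_b(f)=\nn{(N_b(f)-\varrho\int j_b^2f)\Phi_t}$ and define $q_a$ likewise. Suppose that $f$ is supported in a cube of side $O(r)$, $1\le r\le\ell$, and that $|f|+r|\nabla f|\le1$. Then
\begin{equation}\label{eq:neutral}
q_a(f)+q_b(f)\lesssim r^2 .
\end{equation}
Indeed, the random assignment of species contributes a variance $O(r^3)$. The conditional mean $N(j_b^2f)$ is controlled by \eqref{eq:charge}, because the layer meets only $O(r^2)$ unit cubes in the support of $f$.

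We claim that for each large piece, $B_{w,m}=N_b(\beta_m)-\varrho\int j_b^2\beta_m$ satisfies
\begin{equation}\label{eq:B}
\nn{B_{w,m}\Phi_t}\lesssim r\ev m^{-15}.
\end{equation}
Except for the added piece, this follows from \eqref{eq:sep2} and \eqref{eq:neutral}. For that piece, let $h=\partial^kG_\ell(x-\cdot)$ with $|k|\ge1$. Since $\int h=0$, we have $q_b(h)\le\ev{N(h)^2}^{1/2}+q_a(h)$. Now $N(h)$ is a component of $E$ convolved with a derivative of $\psi_\ell$ of order $|k|-1$, and $|h|+\ell|\nabla h|\lesssim\ell^{-1-|k|}$. In $q_a(h)$ we may cut $h$ off outside the box. So \eqref{eq:coul} and \eqref{eq:neutral} give $q_b(h)\lesssim\ell^{1-|k|}$. Integrating the case $|k|=1$ gives $q_b(G_\ell(x-\cdot)-G_\ell)\lesssim|x|$. Thus \eqref{eq:sep2} yields \eqref{eq:B} again.

\step{Step 3: Pointers.}
The large pieces are too big to be estimated directly. We first give the exterior a coarse record of the interior charges. For each pair $\nu=(w,m)$ with $w$ large and $|m|\le r^{1/3}$, put
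\[\kappa_\nu=r^{-1/2}\ev m^{-5},\qquad f_\nu=\kappa_\nu\alpha_m .\]
Add an index $\nu=0$ with the constant function $f_0=\kappa_0=L^3$. To each $\nu$ attach a \emph{pointer} $L^2(\R)$ with position $Y_\nu$ and momentum $P_\nu$. Let $\phi$ be the product state in which every pointer has the same fixed wave function in $C_c^\infty((-1,1))$. Define
\[\varphi(x)=\sum_\nu f_\nu(x)P_\nu,\qquad U=\exp\Bigl(-i\sum_\nu N_a(f_\nu)P_\nu\Bigr),\qquad\Psi_t=U(\Phi_t\otimes\phi).\]
In case (S) there are no pointers, and $U=1$. Note that $U$ commutes with the particle positions and with all $P_\nu$. For each large piece,
\begin{equation}\label{eq:f}
\sum_{|m|\le r^{1/3}}\bigl(\nn{\nabla f_{w,m}}_\infty+\nn{\Delta f_{w,m}}_\infty\bigr)\lesssim r^{-3/2}.
\end{equation}
By \eqref{eq:count}, the numbers $g_z=\sum_\nu\sup_{|x-z|_\infty\le1}|\nabla f_\nu(x)|$ therefore satisfy $g_z\lesssim1$ and $\sum_zg_z\lesssim\ell^2$. In particular, $\ev{K_Q}\lesssim1$ still holds for both species in $\Psi_t$.

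Let side $1$ consist of $\F_a$ and the purifying system. Let side $2$ consist of $\F_b$, $\K$ and the pointers, and let $\sigma_t$ be its state. Tracing out the pointers gives $\rho_t^b$. By the Araki--Lieb inequality and subadditivity, $|S(\sigma_t)-S(\rho_t^b)|$ is at most the sum of the pointer entropies. A large piece has $O(r)$ pointers. Each has $\ev{Y_\nu^2+P_\nu^2}\lesssim r^6$, and hence entropy $O(\log2r)$. The state of pointer $0$ is a mixture of pure states indexed by the value of $N_a$, so its entropy is $O(\log\ell)$. Therefore $|S(\sigma_t)-S(\rho_t^b)|\lesssim\ell^{d-1}$.

We now use the functional $\Ra$ and the seminorm $\tn\cdot$ of Appendix \ref{app:rate} for the vector $\Psi=\Psi_t$. By \eqref{eq:dS}, it suffices to prove $|\Ra(U\hat HU^*)|\lesssim\ell^{d-1}$ uniformly in $t$ and $\eta$. Terms that act on one side do not contribute. The other terms of $U\hat HU^*$ are $[W(x-y)]$ and
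\begin{equation}\label{eq:kin}
\sum_{z,m}\bigl(a^*(u_{z,m})b(D^*e^{i\varphi}u_{z,m})+\mathrm{h.c.}\bigr)+\sum_\nu\mathcal J_\nu\otimes P_\nu+\sum_{\nu,\nu'}N_a(\nabla f_\nu\cdot\nabla f_{\nu'})\otimes P_\nu P_{\nu'},
\end{equation}
where $\mathcal J_\nu=\dG_a(p\cdot\nabla f_\nu+\nabla f_\nu\cdot p)$.

\step{Step 4: The kinetic terms.}
Fix $z$. The terms of the first sum in \eqref{eq:kin} are $A_m^*\otimes B_m+\mathrm{h.c.}$, where $A_m=(-1)^{N_a}a(u_{z,m})$ and $B_m$ annihilates $D^*e^{i\varphi}u_{z,m}$ in $\F_b$. By \eqref{eq:frame},
\[\sum_m\ev m^2\nn{A_m\Psi}^2\lesssim1,\qquad\sum_m\nn{B_m\Psi}^2=\ev{\dG_b(D^*\chi_z^2D)}\lesssim1 .\]
Also $\nn{A_m^*\Psi}+\nn{B_m^*\Psi}\lesssim\ev m$, because $g_z\lesssim1$. Apply Lemma \ref{lem:rate}(iii) with $\delta=1/(d+5)$, and then H\"older's inequality in $m$ with exponents $2$, $2/(1-2\delta)$ and $1/\delta$. The contribution of $z$ is at most
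\[C\Bigl(\sum_m\ev m^{(4\delta-1)/\delta}\Bigr)^\delta\lesssim1 .\]
The sum over $z$ is thus $O(\ell^{d-1})$.

Next let $Q\supset\supp f_\nu$ be a cube of side $O(r)$, and let $n=N_a(\one_Q)$. Then $n$ commutes with $\mathcal J_\nu$. With $c_\nu=\nn{\nabla f_\nu}_\infty+\nn{\Delta f_\nu}_\infty$, the Cauchy--Schwarz inequality in the sum over particles gives $\ev{\mathcal J_\nu^2/(1+n)}\lesssim c_\nu^2r^3$. Hence
\[\ev{|\mathcal J_\nu|^{4/3}}^{3/4}\le\ev{\mathcal J_\nu^2/(1+n)}^{1/2}\ev{(1+n)^2}^{1/4}\lesssim c_\nu r^3 .\]
By Lemma \ref{lem:rate}(iv), \eqref{eq:f} and \eqref{eq:count}, the second sum in \eqref{eq:kin} contributes $O(\ell^2)$. By Lemma \ref{lem:rate}(i), the third contributes at most $C\sum_zg_z^2\lesssim\ell^2$.

\step{Step 5: The interaction on scales $r\ge1$.}
In case (S), Lemma \ref{lem:rate}(i) and \eqref{eq:sep2} with $q(f)=\nn{N_b(f)\Psi}$ give
\[|\Ra([W(x-y)])|\lesssim\sum_{|z|_\infty\le\ell+3}\ \sum_{|z'|_\infty\ge\ell-1}\ev{z-z'}^{-n_W}\lesssim\ell^{d-1}.\]
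This finishes case (S).

In case (C) we may replace $N_b(\beta_m)$ by $B_{w,m}$, which changes $[w]$ by a term on side $1$. By Lemma \ref{lem:rate}(i) and \eqref{eq:B}, the modes $|m|>r^{1/3}$ of a large piece contribute at most $Cr^4\sum_{|m|>r^{1/3}}\ev m^{-15}\lesssim1$. Each remaining term, including $N_a\otimes B_0$, has the form
\[\kappa_\nu^{-1}N_a(f_\nu)\otimes B_\nu=\kappa_\nu^{-1}Y_\nu B_\nu-\kappa_\nu^{-1}\bigl(Y_\nu-N_a(f_\nu)\bigr)B_\nu .\]
The first term on the right acts on side $2$. On $\Psi$ we have $|Y_\nu-N_a(f_\nu)|\le1$. Write $y=\sum_kh_k\sin(ky)$ for $|y|\le1$, with $\sum_k|h_k|<\infty$. The second term is then a sum of products $e^{-ikN_a(f_\nu)}\otimes e^{ikY_\nu}B_\nu$ and their adjoints. By Lemma \ref{lem:rate}(i), it contributes at most $C\kappa_\nu^{-1}\nn{B_\nu\Psi}$. This is $O(1)$ for $\nu=0$, and its sum over $m$ is $O(r^{3/2})$ for a large piece. By \eqref{eq:count}, the total is $O(\ell^2)$.

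\step{Step 6: The Coulomb singularity.}
For a piece of scale $r<1$, let $M_w$ be the supremum of $\tn{N_c(f)}^2$ over $c\in\{a,b\}$ and real $f$ with $|f|\le\one_{Q_w}$. Lemma \ref{lem:rate}(i) and \eqref{eq:sep2} give $|\Ra([w])|\lesssim M_w/r$. Fix the species $c$, and let $n_w=N_c(\one_{Q_w})$ and $\Pi_w=\one(n_w=1)$. Split $N_c(f)$ according to $n_w\ge2$ and $n_w=1$. By Lemma \ref{lem:rate}(i) and (ii),
\begin{equation}\label{eq:small}
\tn{N_c(f)}^2\lesssim\ev{n_w(n_w-1)}+\mathsf k(\Pi_w,\Pi_w)^{11/12}\ev{n_w}^{1/12}.
\end{equation}
Two particles at distance $s$ lie together in $O(1)$ cubes of each scale $r\gtrsim s$, and in no smaller cube. So Lemma \ref{lem:energy} gives $\sum_wr^{-1}\ev{n_w(n_w-1)}\lesssim\ell^2$, where the sum is over all pieces with $r<1$.

For the second term, fix $r$. Let $P$ be the projection in $\fh$ onto functions that are constant on the cubes of a grid of mesh $h$, where $1/h=\lceil r^{-3/5}\rceil$. We have $\one_{Q_w}\le2P\one_{Q_w}P+2P^\perp\one_{Q_w}P^\perp$, and the Pauli principle gives $\dG(P\one_{Q_w}P)\le\Tr P\one_{Q_w}\lesssim(r/h)^3$. Since $\Pi_w\le n_w$, $\Pi_w\le1$, and $\mathsf k$ is nonnegative on pairs of nonnegative operators,
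\[\mathsf k(\Pi_w,\Pi_w)\lesssim(r/h)^3\ev{n_w}+\ev{\dG_c(P^\perp\one_{Q_w}P^\perp)}.\]
The cubes $Q_w$ of scale $r$ have bounded overlap and lie in a union $\Sigma$ of $O(\ell^2)$ unit cubes. Poincar\'e's inequality gives $P^\perp\one_\Sigma P^\perp\lesssim h^2p\cdot\one_\Sigma p$. So the sum of $\mathsf k(\Pi_w,\Pi_w)$ over these pieces is at most $C((r/h)^3+h^2)\ell^2\lesssim r^{6/5}\ell^2$. By H\"older's inequality, the second terms in \eqref{eq:small} add up to $O(r^{11/10}\ell^2)$. After division by $r$, this is summable over the scales $r<1$.
\end{proof}

\section{From Entropy Flow Bounds to a Linear Light Cone}\label{sec:free}

We use three standard facts. They also hold for even states of fermionic subsystems \cite{AM}. Strong subadditivity implies
\[\sum_zI(\K_z:b)\le I(\K:b)\]
if $\K$ consists of parts $\K_z$ in a product state. Pinsker's inequality says that $|\ev{XB}-\ev X\ev B|\le\nn X\nn B\sqrt{2I}$ for operators on two subsystems with mutual information $I$. Finally, by the Alicki--Fannes--Winter inequality \cite{Win}, two states at trace distance $\varepsilon$ satisfy
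\begin{equation}\label{eq:AFW}
|I(\K:b)-I'(\K:b)|\lesssim1+\varepsilon\log\dim\K .
\end{equation}
Applying Proposition \ref{prop:flow} with and without $\K$ gives
\begin{equation}\label{eq:info}
I(\K:b)_t\le I(\K:b)_0+C\ev t\,\ell^{d-1}.
\end{equation}

In both theorems we may assume that $R/\ev t$ is large, since the left sides are $O(\nn B)$. We may also assume $R\le\sqrt dL/2$, since otherwise $B$ is a scalar. From now on, $\nn B\le1$ and $\ell=R/(100d)$. A subscript $z\in\Z^d$ denotes translation by $z$. If $|z|_\infty\le\ell/2$, then $B_z$ is supported where $j_a=0$, so it is an operator of the species $b$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:free}}]
The state $\omega$ is quasi-free with one-particle density matrix $\gamma=(1+e^{\beta(-\Delta-\mu)})^{-1}$. It is admissible. In case (C), this is because the direct energy vanishes, $\int|G(x)||\gamma(x,0)|^2dx\lesssim1$, and the variance of $N$ is at most $\ev N$. We may assume that $B$ has definite parity, and in this proof $[\cdot,\cdot]$ is the graded commutator.

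Wick's theorem can be written as
\begin{equation}\label{eq:wick}
\omega(a(f)X)=\omega([a((1-\gamma)f),X]),\qquad\omega(a^*(f)X)=\omega([a^*(\gamma f),X]).
\end{equation}
By normality, this holds for all bounded $X$ of definite parity. Move the factors of $A_2$ to the left of $X=\tau_t(B)$ and apply \eqref{eq:wick} repeatedly. This writes $\omega(A_1XA_2)$ as a finite linear combination, with bounded coefficients, of terms
\[T=\omega\bigl([a^\#(f_n),\dots[a^\#(f_1),X]\dots]\bigr),\qquad f_1,\dots,f_n\in\mathcal D,\quad n\ge0 .\]
The terms with $n=0$ add up to $\omega(A_1A_2)\omega(X)$. For even $X$ one sees this by inserting $X=1$, and for odd $X$ both vanish. It remains to bound $T$ for $n\ge1$.

Let $\Lambda=\Z^d\cap[-\ell/2,\ell/2]^d$. Let $\fk=\bigoplus_{z\in\Lambda}\fk_z$, where $\fk_z$ has an orthonormal basis $e_{z,1},\dots,e_{z,n}$. Define $F\colon\fk\to\fh$ by $Fe_{z,i}=f_i(\cdot-z)$. By Schur's test, $\nn F\lesssim1$. The range of $F$ contains only bounded momenta, so $FF^*\lesssim\gamma(1-\gamma)$. Hence there is a fixed $\varepsilon>0$ such that
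\[\tilde\gamma=\begin{pmatrix}\gamma&\varepsilon F\\\varepsilon F^*&1/2\end{pmatrix}\]
satisfies $0\le\tilde\gamma\le1$ on $\fh\oplus\fk$. Let $\tilde\omega$ be the corresponding quasi-free state on $\F\otimes\K$, with $\K=\F(\fk)$. Its restriction to $\fh$ is exactly $\omega$. Its restriction to $\fk$ is the trace, which is a product over $z$.

Let $X_z=a^\#(e_{z,1})\cdots a^\#(e_{z,n})$, with the same choices of $\#$ as in $T$. Then $\tilde\omega(X_z)=0$. By \eqref{eq:wick} for $\tilde\omega$, and by translation invariance of $\omega$ and $H$,
\[|\tilde\omega(X_z\tau_t(B_z))|=\varepsilon^n|T|\qquad\text{for every }z\in\Lambda .\]
Pinsker's inequality, strong subadditivity and \eqref{eq:info} now give
\begin{equation}\label{eq:key}
\tfrac12\varepsilon^{2n}|T|^2|\Lambda|\le\sum_{z\in\Lambda}I(\fk_z:b)_t\le I(\fk:b)_t\le I(\fk:b)_0+C\ev t\,\ell^{d-1}.
\end{equation}

At time zero, the state of $b$ and $\fk$ is quasi-free. Its off-diagonal block is $\varepsilon j_bF$, and $\nn{j_bF}_1\lesssim\ell^{-d}$ because the $f_i$ decay rapidly. Removing this block gives a product state. By the determinant formula, the derivative of a quasi-free expectation $\ev X$ with respect to the one-particle density matrix in the direction $|u\rangle\langle u|$ is $-\ev{[a(u),[a^*(u),X]]}$. So the norm distance of two quasi-free states is at most $4$ times the trace distance of their one-particle density matrices. Thus \eqref{eq:AFW} gives $I(\fk:b)_0\lesssim1$. Since $|\Lambda|\gtrsim\ell^d$, \eqref{eq:key} yields $|T|^2\lesssim\ev t/R$.
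\end{proof}

\section{From Ideal to Interacting Thermal States}\label{sec:gibbs}

In this section $\rho=e^{-\beta H_0}/Z$ is the density matrix of $\omega$. By Lemma \ref{lem:tails} and \eqref{eq:frame}, it is admissible for both $H_0$ and $H$. We extend it by a classical register. If $M_\xi\ge0$ and $\sum_\xi M_\xi=1$, then
\begin{equation}\label{eq:ens}
\tilde\rho=\sum_\xi\rho^{1/2}M_\xi\rho^{1/2}\otimes|\xi\rangle\langle\xi|
\end{equation}
has marginal exactly $\rho$. There are two new difficulties. The operator $\rho^{1/2}$ is not local, and the parts of the register need not be independent. We treat them in turn.

\begin{lem}\label{lem:static}
Suppose that the $M_\xi$ are even operators supported in $[-\ell,\ell]^d$, and that there are at most $e^{C\ell^d}$ of them. Then $I(\xi:b)\lesssim\ell^{d-1/2}$ in the state $\tilde\rho$.
\end{lem}

\begin{proof}
Let $\hat\rho=\Gamma(J)\rho\Gamma(J)^*$. We view $\hat\rho^{1/2}$ as a unit vector in the tensor product of the Hilbert--Schmidt classes of $\F_a$ and $\F_b$, and approximate it by a vector of small Schmidt rank. Put $\kappa=\ell^{1/(2d+2)}$.

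The map $J'f=(-j_bf,j_af)$ also satisfies \eqref{eq:D}, and its range is the orthogonal complement of that of $J$. So $\hat H_0$ is unitarily equivalent to the Hamiltonian of two species with one-body operator $-\Delta-\mu$, in which all pairs interact through $W_0$. We suppress the second of these species. Let $\upsilon=\kappa$ on the layer and $\upsilon=\kappa L$ elsewhere, and put $H_1=\hat H_0+\dG(J'\upsilon J'^*)$. Then $\Tr\hat\rho H_1=\Tr\rho H_0$. By $W_0\ge0$ and the Golden--Thompson inequality,
\begin{equation}\label{eq:Z}
\log\bigl(\Tr e^{-\beta H_1}/Z\bigr)\le\Tr_\fh e^{-\beta(-\Delta-\mu+\upsilon)}\lesssim\int e^{-\beta\upsilon}\lesssim\ell^{-2}.
\end{equation}
The operator $H_1$ has the form \eqref{eq:Hhat}, with modified one-sided terms and with $D_1=D-\kappa j_aj_b$ in place of $D$. We define $H'\ge H_1$ by replacing coupling terms with upper bounds, as follows.
\begin{itemize}
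\item For $|m|>\kappa$ we have $\nn{D_1^*u_{z,m}}\lesssim\ev m$. With a large fixed $n$, we use
\[\pm\bigl(a^*(u_{z,m})b(D_1^*u_{z,m})+\mathrm{h.c.}\bigr)\le\ev m^{-n}+C\ev m^{n+2}a^*(u_{z,m})a(u_{z,m}).\]
\item Let $w_z=\chi_z(x)^2W_0(x-y)$. Then $0\le[w_z]\le Cn_an_b$, where $n_a,n_b$ count the particles in a large fixed cube around $z$. If this cube meets the layer, we use
\[[w_z]\le[w_z]\one(n_a\le\kappa)\one(n_b\le\kappa)+Cn_a^2\one(n_a>\kappa)+Cn_b^2\one(n_b>\kappa).\]
\item Otherwise one species, say $b$, is absent from the cube in the state $\hat\rho$. We then use $[w_z]\le L^{-d-2}n_a^2+CL^{d+2}n_b^2$.
\end{itemize}
By Lemma \ref{lem:tails}, $\Tr\hat\rho(H'-H_1)\lesssim\ell^{-2}$. Let $\rho'=e^{-\beta H'}/Z'$. Since $Z'\le\Tr e^{-\beta H_1}$, \eqref{eq:Z} gives
\[\nn{\hat\rho^{1/2}-\rho'^{1/2}}_2^2\le\Tr\hat\rho(\log\hat\rho-\log\rho')=\beta\Tr\hat\rho(H'-H_1)+\log(Z'/Z)\lesssim\ell^{-2}.\]

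By construction and \eqref{eq:sep}, we have, as a sum of closed forms,
\[H'=H_a'\otimes1+1\otimes H_b'+\sum_kA_k\otimes B_k,\qquad v:=\sum_k\nn{A_k}\nn{B_k}\lesssim\ell^{d-1}\kappa^{d+1}=\ell^{d-1/2}.\]
Expand $e^{-\beta H'/2}$ in a Dyson series in the coupling. Every term is a tensor product. Let $Z_a,Z_b$ be the partition functions of $H_a',H_b'$. If $s_0+\dots+s_n=\beta/2$, H\"older's inequality gives
\[\nn{e^{-s_0H_a'}A_{k_1}\cdots A_{k_n}e^{-s_nH_a'}}_2\le Z_a^{1/2}\prod_i\nn{A_{k_i}},\]
and likewise for $b$. Also $Z'\ge e^{-\beta v}Z_aZ_b$. So the Schmidt coefficients of $\rho'^{1/2}$ add up to at most $e^{\beta v}$, and keeping the largest $\lceil\ell^2e^{2\beta v}\rceil$ of them causes an error of at most $1/\ell$.

Thus $\hat\rho^{1/2}$ is within $O(1/\ell)$ of a unit vector whose two sides have mutual information $O(\ell^{d-1/2})$. The state of $\xi$ and $b$ is $\sum_\xi\Tr_{\F_a}(\Xi M_\xi\Xi^*)\otimes|\xi\rangle\langle\xi|$ with $\Xi=\hat\rho^{1/2}$, where $M_\xi$ acts on $\F_a$. It arises from the vector $\Xi$ by a measurement on one side and partial traces. Data processing and \eqref{eq:AFW} complete the proof.
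\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gibbs}}]
We may assume that $A=A^*$, $\nn A\le\frac12$, and that $B$ is even. Let $\tau^0$ be the dynamics of $H_0$. The parameters $M\ge1$ and $s\in(0,1)$ will be chosen at the end.

\step{Step 1: The register.}
Let $0\le\zeta\in C_c^\infty$ equal $1$ on a neighborhood of all points within interaction range of the test functions of $A$. Then $N(\zeta)$ commutes with $A$ and with $[H_0,A]$. Put $X=Ah$, where $h=h_0(N(\zeta)/M)$ and $h_0$ is smooth with $\one_{[0,1]}\le h_0\le\one_{[-1,2]}$. The pair terms of $H_0$ that involve a particle in the support of $A$ are bounded by $CN(\zeta)^2$. So Lemma \ref{lem:tails} gives
\begin{equation}\label{eq:AX}
\nn{[H_0,A]\rho^{1/2}}_2\lesssim1,\qquad\nn{(A-X)\rho^{1/2}}_2\lesssim1/M .
\end{equation}
Since $|\nabla\zeta|^2\lesssim\zeta$, we also have
\begin{equation}\label{eq:dc}
\nn{[X,[H_0,X]]}=\Bigl\lVert[A,[H_0,A]]h^2+2A^2\sum_j|\nabla_jh|^2\Bigr\rVert\lesssim M^2 .
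\end{equation}

Let $\Lambda=\ell_0\Z^d\cap[-\ell/2,\ell/2]^d$. The fixed integer $\ell_0$ is so large that $X_y$ commutes with $X_z$ and $[H_0,X_z]$ for $y\ne z$ in $\Lambda$. In \eqref{eq:ens} choose
\[M_\xi=\prod_{z\in\Lambda}\frac{1+\xi_zX_z}2,\qquad\xi\in\{\pm1\}^\Lambda .\]
Let $\E$ be the expectation for the law $\omega(M_\xi)$ of $\xi$. Conditionally on any of the other coordinates, both values of $\xi_z$ have probability at least $\frac14$. For a real function $F(\xi)$, put $\hat F=\sum_\xi F(\xi)M_\xi$. This is the multilinear extension of $F$ evaluated at $(X_z)$, and $\omega(\hat F^2)\le\E F^2$ by Jensen's inequality.

Evolve $\tilde\rho$ first with $H_0$ for a time $u$, and then with $H$ for the time $t$. By Lemma \ref{lem:static} and two applications of \eqref{eq:info}, the resulting state satisfies
\begin{equation}\label{eq:I}
I(\xi:b)\lesssim\ev u\,\delta\,|\Lambda|,\qquad\delta:=(\ev t/R)^{1/2}.
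\end{equation}
In this state, the expectation of $F(\xi)B_z$ is $\Tr(\rho^{1/2}\hat F\rho^{1/2}\tau_u^0\tau_t(B_z))$.

\step{Step 2: Conditioning.}
Choose $q$ uniformly in $[0,s]$, and let $\Sigma\subset\Lambda$ contain each point independently with probability $q$. Write $\E'$ for this average. For any set function $\Phi$, differentiation in $q$ shows that
\begin{equation}\label{eq:russo}
\sum_{y\in\Lambda}\E'\bigl[\Phi(\Sigma\cup y)-\Phi(\Sigma\setminus y)\bigr]\le s^{-1}(\max\Phi-\min\Phi).
\end{equation}
Let $m_{z,\Sigma}=\E[\xi_z\mid\xi_{\Sigma\setminus z}]$, $m_z=\E'm_{z,\Sigma}$ and $Z_z=X_z-\hat m_z$.

First take $\Phi(\Sigma)=I(\xi_\Sigma:b)$. The increments are the conditional mutual informations $I(\xi_y:b\mid\xi_{\Sigma\setminus y})$. Apply Pinsker's inequality conditionally on $\xi_{\Sigma\setminus z}$, and then Jensen's inequality. With \eqref{eq:I} this gives
\begin{equation}\label{eq:mid}
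\frac1{|\Lambda|}\sum_{z\in\Lambda}\bigl|\Tr\bigl(\rho^{1/2}Z_z\rho^{1/2}\tau_u^0\tau_t(B_z)\bigr)\bigr|\lesssim\bigl(\ev u\,\delta/s\bigr)^{1/2}.
\end{equation}

Next we show that the subtracted operator $\hat m_z$ produces almost no response. Let $\partial_yF=\frac12(F|_{\xi_y=1}-F|_{\xi_y=-1})$, and take $\Phi(\Sigma)=\E m_{z,\Sigma}^2$. Now the increments are
\[\E(m_{z,\Sigma\cup y}-m_{z,\Sigma\setminus y})^2\ge\tfrac34\E(\partial_ym_{z,\Sigma\cup y})^2.\]
Since $\partial_ym_z=\E'[q\,\partial_ym_{z,\Sigma\cup y}]$ and $q\le s$, \eqref{eq:russo} gives $\sum_y\E(\partial_ym_z)^2\lesssim s$. By multilinearity and the choice of $\ell_0$,
\[[\hat m_z,[H_0,\hat m_z]]=\sum_y\bigl(\widehat{\partial_ym_z}\bigr)^2[X_y,[H_0,X_y]],\]
and the two factors in each term commute. So Bogoliubov's inequality \cite{DLS} and \eqref{eq:dc} yield
\begin{equation}\label{eq:bog}
|\omega([\hat m_z,B'])|^2\le\beta\,\omega([\hat m_z,[H_0,\hat m_z]])\lesssim sM^2\qquad\text{whenever }\nn{B'}\le1 .
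\end{equation}

\step{Step 3: Return to the commutator.}
Let $g$ be a real Schwartz function such that $\hat g(\nu)=\int g(u)e^{i\nu u}du$ is supported in $[-1,1]$ and $\hat g(0)=1$. For an operator $O$, put $O^M=\int Mg(Mu)\tau_u^0(O)\,du$. Define $k$ by $\int k(u)e^{-i\nu u}du=-2\sinh(\beta\nu/2)\hat g(\nu/M)$. Then $\int|k(u)|\ev u\,du\lesssim e^{\beta M}$. Comparing matrix elements in an eigenbasis of $H_0$, we find
\begin{equation}\label{eq:k}
\omega([O^M,B'])=\int k(u)\Tr\bigl(\rho^{1/2}O\rho^{1/2}\tau_u^0(B')\bigr)\,du .
\end{equation}
The number $\omega([A_z,\tau_t(B_z)])$ does not depend on $z$. Decompose
\[A_z=(A_z-A_z^M)+(A_z-X_z)^M+\hat m_z^M+Z_z^M\]
and average over $z\in\Lambda$. Use \eqref{eq:AX} for the first two terms, \eqref{eq:bog} for the third, and \eqref{eq:k} with \eqref{eq:mid} for the last. This gives
\[|\omega([A,\tau_t(B)])|\lesssim M^{-1}+M\sqrt s+e^{\beta M}\sqrt{\delta/s}.\]
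The choice $s=\sqrt\delta$ and $M=(8\beta)^{-1}\log(1/\delta)$ proves the theorem.
\end{proof}

\appendix

\section{Estimates on Entropy Rates}\label{app:rate}

Let $\Psi=\sum_i\sqrt{\sigma_i}\,e_i\otimes e_i'$ be the Schmidt decomposition of a unit vector, with $\sigma_i>0$. We write $\sigma$ for either reduced density matrix; the vector $\sigma^\eta\Psi$ is the same for both. For $0<\eta\le\frac1{16}$, define
\[\Ra(T)=2\eta^{-1}\operatorname{Im}\ev{\sigma^\eta\Psi,T\Psi}.\]
If $T$ is symmetric and acts on one side, then $\Ra(T)=0$, because $\sigma^\eta$ can be placed on the other side. If $\Psi_t$ is $C^1$ and $i\partial_t\Psi_t=T\Psi_t$, then $\partial_t\Tr\sigma_t^{1+\eta}=\eta(1+\eta)\Ra(T)$. Since $(1-\Tr\sigma^{1+\eta})/\eta$ increases to $S(\sigma)$ as $\eta\downarrow0$,
\begin{equation}\label{eq:dS}
|S(\sigma_t)-S(\sigma_0)|\le2|t|\sup|\Ra(T)|,
\end{equation}
where the supremum is over $\eta$ and all times.

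Let $A$ and $B$ be closed operators on the two sides, with $\Psi$ in the domains of $A,A^*,B,B^*$. In terms of their matrix elements in the Schmidt bases,
\[\Ra(A\otimes B+\mathrm{h.c.})=2\operatorname{Im}\Theta(A,B),\qquad\Theta(A,B)=\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\frac{\sigma_i^\eta-\sigma_j^\eta}\eta A_{ij}B_{ij}.\]
For operators on one side, set
\[\tn A^2=\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\Bigl|\log\frac{\sigma_i}{\sigma_j}\Bigr|\,|A_{ij}|^2,\qquad\mathsf k(A,A')=\Tr\sigma^{1/2}A\sigma^{1/2}A'.\]
The form $\mathsf k$ is symmetric, nonnegative on pairs of nonnegative operators, and satisfies $\mathsf k(A,1)=\ev A$.

\begin{lem}\label{lem:rate}
The following bounds hold uniformly in $\eta$ and $\Psi$.
\begin{enumerate}[\rm(i)]
\item $|\Theta(A,B)|\le\tn A\,\tn B$ and $\tn A^2\le\nn{A\Psi}^2+\nn{A^*\Psi}^2$.
\item If $\Pi$ is a projection and $-\Pi\le A\le\Pi$, then $\tn A^2\le48\,\mathsf k(\Pi,\Pi)^{11/12}\ev\Pi^{1/12}$.
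\item For $0<\delta<\frac12$,
\[\delta\,|\Theta(A^*,B)|\le\nn{A\Psi}\,\nn{B\Psi}^{1-2\delta}\nn{B^*\Psi}^{2\delta}+\nn{B\Psi}\,\nn{A\Psi}^{1-2\delta}\nn{A^*\Psi}^{2\delta}.\]
\item If $A$ and $B$ are self-adjoint, then $|\Theta(A,B)|\le16\ev{|A|^{4/3}}^{3/4}\ev{B^4}^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $\sum_{i,j}\sigma_j|A_{ij}|^2\le\nn{A\Psi}^2$ and $\sum_{i,j}\sigma_i|A_{ij}|^2\le\nn{A^*\Psi}^2$. For $x,y\in(0,1]$,
\begin{equation}\label{eq:log}
\frac{|x^\eta-y^\eta|}\eta\le\Bigl|\log\frac xy\Bigr|\le\min\Bigl\{\frac{x+y}{\sqrt{xy}},\ \frac{(x/y)^\delta+(y/x)^\delta}\delta\Bigr\}.
\end{equation}
Part (i) follows by Cauchy--Schwarz.

For (ii), \eqref{eq:log} with $\delta=\frac1{24}$ and H\"older's inequality give $\tn A^2\le48\,\mathsf k(A,A)^{11/12}\ev{A^2}^{1/12}$. Now use $A^2\le\Pi$ and $\mathsf k(\Pi,\Pi)-\mathsf k(A,A)=\mathsf k(\Pi-A,\Pi+A)\ge0$.

For (iii), \eqref{eq:log} produces two sums. The first is
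\[\sum_{i,j}\sigma_i^{\frac12+\delta}\sigma_j^{\frac12-\delta}|A_{ji}||B_{ij}|\le\nn{A\Psi}\Bigl(\sum_{i,j}\sigma_i^{2\delta}\sigma_j^{1-2\delta}|B_{ij}|^2\Bigr)^{1/2},\]
and H\"older's inequality bounds the last factor as claimed. The second sum is symmetric.

For (iv), we may restrict the sums to finitely many indices and pass to the limit afterwards. Then $\Theta(A,B)=(f(\eta)-f(0))/\eta$ for the entire function
\[f(z)=\sum_{i,j}\sigma_i^{\frac12+z}\sigma_j^{\frac12+\eta-z}A_{ij}B_{ij}.\]
For $|\operatorname{Re}z|\le\frac18$, H\"older's inequality gives
\[|f(z)|\le\nn{\sigma^{3/8}A\sigma^{3/8}}_{4/3}\,\nn{\sigma^{1/8+z}B\sigma^{1/8-z}}_4 .\]
For a function $h$ and $u\in[0,1]$, we have
\[\nn{\sigma^{1/2}h(A)\sigma^{1/2}}_1\le\ev{|h(A)|},\qquad\nn{\sigma^{u/2}h(B)\sigma^{(1-u)/2}}_2\le\ev{|h(B)|^2}^{1/2}.\]
The first bound follows by factorizing $h$ and Cauchy--Schwarz, and the second from H\"older's inequality for the matrix elements. Stein interpolation with the operator norm bound by $\nn h_\infty$ gives $|f(z)|\le\ev{|A|^{4/3}}^{3/4}\ev{B^4}^{1/4}$. Cauchy's estimate on discs of radius $\frac1{16}$ now bounds $f'$ on $[0,\eta]$.
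\end{proof}

\section{Decay of Particle Number and Momentum Tails}

\begin{lem}\label{lem:tails}
Let $\rho$ be the Gibbs state of Theorem \ref{thm:gibbs} and fix $n\ge0$. Then $\omega(N_Q^n)\lesssim1$ for unit cubes $Q$. With $e_k(x)=e^{ik\cdot x}$, we also have
\[\nn{a(\zeta e_k)\rho^{1/2}}_2\lesssim\nn\zeta_{C^{2n}}\ev k^{-n}\qquad\text{for all }k\in\R^d,\ \zeta\in C_c^\infty((-1,1)^d).\]
\end{lem}

\begin{proof}
In finite volume all moments of $N$ and $H_0$ are finite, which justifies the computations below. Let $E_i$ be the eigenvalues of $H_0$ and $\rho_i=e^{-\beta E_i}/Z$. The elementary bound $x\ge-\lambda-e^{-\lambda-x}$ at $x=\beta(E_i-E_j)$ gives the energy--entropy inequality (cf.\ \cite{BR})
\begin{equation}\label{eq:EE}
\beta\,\omega(O^*[H_0,O])\ge-\lambda\,\omega(O^*O)-e^{-\lambda}\omega(OO^*).
\end{equation}
We also use
\begin{equation}\label{eq:pull}
[H_0,a(f)]=-a((p^2-\mu)f)-\int\overline{f(x)}\,N(W_0(x-\cdot))\,a_x\,dx .
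\end{equation}

Let $0\le\zeta\in C_c^\infty((-1,1)^d)$ have such small support that $W_0(x-y)\ge c>0$ for $x,y\in\supp\zeta$. Put $M=N(\zeta^2)$, $N'=N_{\supp\zeta}$ and $F=(1+M)^n$. Apply \eqref{eq:EE} with $O=a(2^{-d/2}\zeta e_{\pi m})F$ and $\lambda=|m|$, and sum over $m\in\Z^d$. The sum of the right sides is at least
\[-\omega\bigl(F(\beta\,\dG(\zeta p^2\zeta)+CM+C)F\bigr).\]
By \eqref{eq:pull} and $\operatorname{Re}\zeta^2p^2=\zeta p^2\zeta-|\nabla\zeta|^2$, the sum of the left sides is at most
\[\beta\,\omega\bigl(F\bigl(-\dG(\zeta p^2\zeta)+N(|\nabla\zeta|^2)+\mu M-cM(N'-1)\bigr)F\bigr)+\beta\operatorname{Re}\omega(FM[H_0,F]).\]
The last real part equals $\omega(\sum_j\nabla_j(FM)\cdot\nabla_jF)\lesssim\omega(F^2)$. Since $|\nabla\zeta|^2\lesssim\zeta$, we have $M+N(|\nabla\zeta|^2)\lesssim(MN')^{1/2}$. Hence $\omega(F^2M^2)\lesssim\omega(F^2MN')\lesssim\omega(F^2)$, which implies $\omega(F^2)\lesssim1$. The first claim follows by translation invariance.

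We prove the second claim by induction on $n$. The cases $n=0$ and $|k|\le1$ are trivial. Let $O=a(\zeta e_k)$, and split $\nn{O\rho^{1/2}}_2^2=\sum_{i,j}\rho_j|O_{ij}|^2$ according to whether $E_i-E_j\le-k^2/2$. In that case $\rho_j\le e^{-\beta k^2/2}\rho_i$. This gives
\begin{equation}\label{eq:gain}
\nn{O\rho^{1/2}}_2\le e^{-\beta k^2/4}\nn O+2|k|^{-2}\nn{([H_0,O]+k^2O)\rho^{1/2}}_2 .
\end{equation}
Insert a cutoff in $x$ and expand $W_0(x-y)$ in a Fourier series on $[-2,2]^d$. Then \eqref{eq:pull} becomes
\[[H_0,O]+k^2O=a\bigl((2ik\cdot\nabla\zeta+\Delta\zeta+\mu\zeta)e_k\bigr)-\sum_{m\in\Z^d}N(\beta_m)\,O_m,\qquad O_m=a(\zeta e_{k+\pi m/2}).\]
Here $\nn{\beta_m}_\infty$ decays rapidly, and the $\beta_m$ are supported in a fixed cube $Q\supset[-1,1]^d$. Since $O_m$ lowers $N_Q$ by one,
\[\nn{N_QO_m\rho^{1/2}}_2\le|k|\,\nn{O_m\rho^{1/2}}_2+\nn{O_m}\,\nn{N_Q\one(N_Q>|k|)\rho^{1/2}}_2 .\]
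By the first claim and the induction hypothesis, the last norm in \eqref{eq:gain} is at most $C\nn\zeta_{C^{2n+2}}\ev k^{1-n}$. So \eqref{eq:gain} proves the claim for $n+1$.
\end{proof}

\end{document}
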